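\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\haar}{\operatorname{Haar}}
\newcommand{\id}{\operatorname{id}}
\def\acts{\curvearrowright}

\title[Global rigidity of codimension one actions]{A Short Proof of Global Rigidity for Codimension One Actions}
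\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a higher rank simple Lie group $G$ act on a closed connected manifold $M$, and suppose the action is $C^2$, locally free and of codimension one. We give a short proof of Arosemena Serrato's rigidity theorem for such actions, in its strongest form: $M$ has a finite equivariant cover $G/\Gamma\times S^1$, with $\Gamma$ a uniform lattice. In codimension one, $G$ acts isometrically on the integrable sections of the conormal bundle of the orbits. Two fixed point arguments based on this action give an invariant transverse foliation with affinely parametrized leaves, and the rest is group theory. No Pesin theory, entropy or stationary measures are used, nor is the theorem of Stuck and Zimmer.
\end{abstract}

\maketitle

\section{Introduction}

The Zimmer program, see \cite{Zim}, asks to what extent the actions of a higher rank simple Lie group $G$ on closed manifolds come from algebraic constructions. Such an action need not preserve a probability measure. Nevo and Zimmer showed that when it does not, there is a measurable equivariant map to a flag manifold $G/Q$, defined almost everywhere for a stationary measure, see \cite{NZ}.

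Arosemena Serrato obtained a smooth form of this alternative for locally free actions whose orbits have codimension one. Throughout, $G$ is a connected simple Lie group with finite center and real rank at least two. An action is $C^r$ if the map $G\times M\to M$ is $C^r$. The following is the main result of \cite{Aro25}.

\begin{theorem}\label{main}
Assume $G$ is split, and let $P$ be a minimal parabolic subgroup containing a maximal split torus $A$. Let $G\acts M$ be a locally free $C^2$ action on a closed connected manifold of dimension $\dim(G)+1$. Assume some $P$-invariant probability measure on $M$ is ergodic under $\ker(\alpha)\leq A$ for every simple root $\alpha$. Then one, and only one, of the following statements is true:
\begin{enumerate}
\item $G$ preserves a probability measure on $M$, and for some uniform lattice $\Gamma\leq G$ there is a finite equivariant covering $G/\Gamma\times S^1\to M$, the action on $S^1$ being trivial;
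\item for some proper parabolic subgroup $Q$ there is a smooth equivariant map $M\to G/Q$, and $M$ is equivariantly diffeomorphic to $G\times_QN$, where the fiber $N$ over the identity coset is a $Q$-invariant submanifold of dimension $\dim(Q)+1$.
\end{enumerate}
\end{theorem}

In a recent sequel, see \cite{Aro26}, the same author removes the splitting and ergodicity hypotheses and shows that the second case never occurs. We prove this stronger statement directly, and deduce Theorem \ref{main} from it.

\begin{theorem}\label{classification}
Let $G\acts M$ be a locally free $C^r$ action, $2\leq r\leq\infty$, on a closed connected manifold of dimension $\dim(G)+1$. Then there are a uniform lattice $\Gamma\leq G$ and a finite equivariant covering $G/\Gamma\times S^1\to M$ which is a local $C^r$ diffeomorphism, where $G$ acts trivially on $S^1$.
\end{theorem}

Both statements are due to Arosemena Serrato; our contribution is the proof. In \cite{Aro25} and \cite{Aro26}, actions with an invariant probability measure are handled by a theorem of Stuck and Zimmer, see \cite[Theorem~5.1]{SZ}. For the other actions, entropy estimates bound the Lyapunov exponent transverse to the orbits. This yields transverse Pesin manifolds almost everywhere, and unique ergodicity of $P$ is then proved in order to reach every orbit. Both papers treat $\SL(3,\R)$ separately. We replace these steps by two fixed point arguments, which apply to every $G$ whether or not there is an invariant measure. Besides textbook material, including property (T), we quote only the fixed point theorem for $L^1$ of Bader, Gelander and Monod, see \cite{BGM}.

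Several of the ideas we use have appeared before. The covering $G\times I\to M$ of Proposition \ref{covering} is the counterpart of a covering built in \cite{Aro26} from a Pesin manifold, when $G$ is not locally isomorphic to $\SL(3,\R)$. There the covering property is credited to Homin Lee, and is related to the Lie flows of Carri\`ere, see \cite{Car}. Commuting a root subgroup with the kernel of its root, as we do in Proposition \ref{twisted}, is also a key step in \cite{Aro25} and \cite{Aro26}. As a way to trivialize cocycles it is a form of the higher rank trick, see Katok and Spatzier \cite{KS}, and Bader, Furman, Gelander and Monod \cite{BFGM} for Banach spaces.

Codimension one actions include the suspensions of actions of uniform lattices on the circle, whose finiteness was proved by Ghys, see \cite{Ghy}. Navas proved finiteness for all discrete Kazhdan groups of $C^{3/2+\epsilon}$ circle diffeomorphisms by applying property (T) to a cocycle built from derivatives, see \cite{Nav02}. Our use of property (T) follows his lead. The cocycle we use is a foliated version of the $L^1$ cocycle $f\mapsto f''/f'$ of one-dimensional dynamics, see \cite{Nav25} and \cite{EBN} for cocycles of this kind. Fixed points are read as invariant one-dimensional geometric structures in \cite{LMT} as well.

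\subsection{Outline of the proof}

The orbits carry an invariant volume, coming from the Haar measure of $G$. As they have codimension one, multiplying this volume by a $1$-form that vanishes on the orbits gives a density on $M$. Hence such $1$-forms have a natural $L^1$ norm, and $G$ acts by isometries on the resulting Banach space $B$.

The transverse affine connections of class $L^1$ form an affine space over $B$, and by property (T) one of them is invariant. The line fields of class $L^1$ transverse to the orbits form an affine space over $B\otimes\g$. In Section \ref{section twisted} we show that $G$ has a fixed point in any such affine space.

An invariant object is constant along the orbits, so locally these two objects are integrable functions of a single real variable. In Section \ref{section covering} we integrate them. We obtain a covering $G\times I\to M$, with $I$ an interval, whose deck group lies in $G\times\Aff(\R)$. Here $\Aff(\R)$ is the group of all invertible affine maps of the line.

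In Section \ref{section finite} we use that $\Aff(\R)$ is metabelian to show that the deck group meets $G$ in a uniform lattice $\Gamma$, and is a product up to finite index. This gives the finite cover. It is smooth because the transverse curves consist of fixed points of $\Gamma$.

\tableofcontents

\section{Preliminaries}

\subsection{Roots and the Mautner phenomenon}

Fix a Cartan involution $\theta$ of $\g=\operatorname{Lie}(G)$, a corresponding Iwasawa decomposition $G=KAU$, and the restricted root space decomposition $\g=\g_0\oplus\bigoplus_\alpha\g_\alpha$. Let $\mathfrak a$ and $\mathfrak u$ be the Lie algebras of $A$ and $U$. For $s\in A$ we write $\alpha(s)$ for $\alpha(\log s)$. We need two standard facts.

\begin{enumerate}
\item[(R1)] If $s\in A\setminus\{e\}$, the spaces $\g_\alpha$ with $\alpha(s)\neq0$ generate $\g$, since the subalgebra they generate is a nonzero ideal. In particular $\mathfrak u$ and $\theta\mathfrak u$ generate $\g$.
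\item[(R2)] $\Ad(AU)$ is not metabelian. Indeed, the derived algebra of $\mathfrak a\oplus\mathfrak u$ is $\mathfrak u$. As the root system is irreducible of rank at least two, there are adjacent simple roots $\alpha,\beta$, and $[\g_\alpha,\g_\beta]\neq0$.
\end{enumerate}

By an \emph{isometric representation} we mean a strongly continuous representation by linear isometries of a real Banach space.

\begin{lemma}[Mautner]\label{mautner}
In an isometric representation $\pi$ of $G$, a vector $v$ fixed by some $s\in A\setminus\{e\}$ is fixed by $G$.
\end{lemma}

\begin{proof}
Let $u\in\exp\g_\alpha$ with $\alpha(s)\neq0$. Then $\|\pi(u)v-v\|=\|\pi(s^nus^{-n})v-v\|$, which tends to $0$ as $n\to+\infty$ or as $n\to-\infty$. Such elements $u$ generate $G$ by (R1).
\end{proof}

\subsection{The theorem of Bader, Gelander and Monod}

The group $G$ has property (T), and so do its lattices. Hence every solvable quotient of a lattice of $G$ is finite, see \cite[Chapter~1 and Section~3.5]{BHV}. We also use the following consequence of property (T).

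\begin{theorem}[{\cite[Corollary~D]{BGM}}]\label{bgm}
Let $\Omega$ be a measure space. A continuous isometric action on $L^1(\Omega)$ of a locally compact group with property (T) has a fixed point.
\end{theorem}

\subsection{The theorem of Borel and Tits on cocompact subgroups}

The next fact is classical, see \cite[Section~9]{BT}. We recall a proof.

\begin{lemma}\label{boreltits}
If $H\leq G$ is closed and cocompact, then the Zariski closure $L$ of $\Ad(H)$ in $\GL(\g)$ contains $\Ad(kAUk^{-1})$ for some $k\in K$.
\end{lemma}

\begin{proof}
By Chevalley's theorem, $L$ is the stabilizer of a point $x\in\mathbb P(V)$, for some real rational representation $V$ of $\GL(\g)$. The orbit $G\cdot x$ is compact. Take an $AU$-invariant full flag $(V_j)$ of $V$, and the least $j$ such that $G\cdot x$ meets $\mathbb P(V_j)$. The intersection is a compact $AU$-invariant subset of the affine space $\mathbb P(V_j)\setminus\mathbb P(V_{j-1})$. Along a one-parameter subgroup of $U$ or of $A$, the affine coordinates of a point are polynomials or linear combinations of real exponentials, so they are constant if they are bounded. Thus $AU$ fixes a point of $G\cdot x$, and a conjugate of $AU$ fixes $x$. As $G=KAU$, the conjugating element can be taken in $K$.
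\end{proof}

\section{Fixed points of affine actions twisted by the adjoint representation}\label{section twisted}

Let $\pi$ be an isometric representation of $G$ on a Banach space $B$. Let $\rho=\pi\otimes\Ad$ be the representation on $E=B\otimes\g\cong B^{\dim\g}$. The goal of this section is the following proposition, which needs no assumption on $B$.

\begin{proposition}\label{twisted}
Every continuous affine action of $G$ on $E$ with linear part $\rho$ has a fixed point.
\end{proposition}

Write the action as $v\mapsto\rho(g)v+b(g)$, so that $b(gh)=b(g)+\rho(g)b(h)$. Moving the origin adds to $b$ a coboundary $g\mapsto(\rho(g)-1)v$, and we want to reach $b=0$ in this way. The cocycle relation gives
\begin{equation}\label{commute}
(\rho(g)-1)b(h)=(\rho(h)-1)b(g)\qquad\text{whenever }gh=hg.
\end{equation}
We let $\pi(g)$ act on the first factor of $B\otimes\g$, and linear maps of $\g$ on the second; these operators commute. Set $E_0=B\otimes\g_0$ and $E_\alpha=B\otimes\g_\alpha$. For $s\in A$, the operator $\rho(s)$ equals $\pi(s)$ on $E_0$ and $e^{\alpha(s)}\pi(s)$ on $E_\alpha$. As $\pi(s)$ is an invertible isometry, a geometric series inverts $\rho(s)-1$ on $E_\alpha$ whenever $\alpha(s)\neq0$.

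\begin{lemma}\label{no invariant vectors}
Proposition \ref{twisted} holds if $B$ has no nonzero $G$-invariant vector.
\end{lemma}

\begin{proof}
By Lemma \ref{mautner} and the preceding remarks, $\pi(s)-1$ and $\rho(s)-1$ are injective on $E$ for every $s\in A\setminus\{e\}$.

\emph{Step 1: we may assume $b(A)\subseteq E_0$.} Take $a_0\in A$ on which no root vanishes. Since $\rho(a_0)-1$ is invertible on $\bigoplus_\alpha E_\alpha$, we can add a coboundary to arrange $b(a_0)\in E_0$. For $a\in A$, (\ref{commute}) then gives $(\rho(a_0)-1)b(a)\in E_0$, so $b(a)\in E_0$.

\emph{Step 2: we may assume $b(A)=0$.} Let $\alpha$ be a root, $X\in\g_\alpha$ and $u=\exp X$. As the rank is at least two, there is $s\in A\setminus\{e\}$ with $\alpha(s)=0$, and $s$ commutes with $u$. The $E_\alpha$ component of (\ref{commute}) for this pair reads
\[
\pi(u)\ad(X)b(s)=(\pi(s)-1)b(u)_\alpha.
\]
Thus $\ad(X)b(s)=(\pi(s)-1)w_X$, where $w_X=\pi(u)^{-1}b(u)_\alpha$. For $a\in A$, applying $\ad(X)$ to (\ref{commute}) for the pair $s,a$ gives
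\[
(\pi(s)-1)\ad(X)b(a)=(\pi(a)-1)\ad(X)b(s)=(\pi(s)-1)(\pi(a)-1)w_X.
\]
Hence $\ad(X)b(a)=(\pi(a)-1)w_X$ for all $a\in A$.

Now let $X_1,\ldots,X_n$ be root vectors generating $\g$. The linear map $\g_0\to\g^n$, $Y\mapsto([X_i,Y])_i$, is injective, since $\g$ has trivial center. Let $S$ be a left inverse, and put $v=S(w_{X_1},\ldots,w_{X_n})\in E_0$. Then $b(a)=(\pi(a)-1)v=(\rho(a)-1)v$ for all $a\in A$, and we subtract this coboundary.

\emph{Step 3: now $b=0$.} With $u$ and $s$ as in Step 2, (\ref{commute}) becomes $(\rho(s)-1)b(u)=0$, so $b(u)=0$. These elements $u$ generate $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twisted}]
Let $C\subseteq B$ be the closed subspace of $G$-invariant vectors. Then $B/C$ has no nonzero invariant vector: if $\pi(g)v-v\in C$ for all $g$, then $g\mapsto\pi(g)v-v$ is a bounded homomorphism $G\to C$, hence zero. By Lemma \ref{no invariant vectors} applied to $B/C$, we may assume $b$ takes values in $C\otimes\g$, where $\rho=\Ad$.

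Choose $g_1,\ldots,g_n\in G$ such that $Y\mapsto(\Ad(g_i)Y-Y)_i$ is injective on $\g$. Let $S$ be a left inverse, and put $v=S(b(g_1),\ldots,b(g_n))\in C\otimes\g$. For $\lambda\in C^*$, the map $(\lambda\otimes1)\circ b$ is a continuous cocycle with values in $\g$. By complete reducibility of finite dimensional representations of $G$, it has the form $g\mapsto\Ad(g)Y-Y$. Evaluating at the $g_i$ and applying $S$ gives $Y=(\lambda\otimes1)v$. As $\lambda$ is arbitrary, $b(g)=(\rho(g)-1)v$ for all $g$.
\end{proof}

\section{Construction of the covering $G\times I\to M$}\label{section covering}

From now on $G\acts M$ is as in Theorem \ref{classification}. In this section we prove the following.

\begin{proposition}\label{covering}
There are an open interval $I\subseteq\R$ and a continuous curve $\tau:I\to M$ such that
\[
p:G\times I\to M,\qquad p(g,y)=g\tau(y),
\]
is a regular covering. Its deck group is a subgroup $\Lambda\leq G\times\Aff(\R)$, acting by $(h,\ell)\cdot(g,y)=(gh^{-1},\ell(y))$.
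\end{proposition}

\subsection{Transversals and integrable conormal forms}

A \emph{transversal} is a $C^2$ curve $\sigma:J\to M$, defined on an open interval, whose velocity is nowhere tangent to the orbits. The map
\[
p_\sigma:G\times J\to M,\qquad p_\sigma(g,t)=g\sigma(t),
\]
is then a local $C^2$ diffeomorphism. We use $(g,t)$ as local coordinates on $M$; in them $G$ acts by left translation of $g$.

Suppose $g_0\sigma(t_0)=g_1\sigma_1(t_1)$ for two transversals $\sigma,\sigma_1$. Inverting $p_{\sigma_1}$ near $(g_0^{-1}g_1,t_1)$, we get $C^2$ maps $h$ and $\varphi$, defined near $t_0$, with $\varphi'\neq0$ and
\begin{equation}\label{change}
\sigma(t)=h(t)\sigma_1(\varphi(t)),\qquad h(t_0)=g_0^{-1}g_1,\qquad\varphi(t_0)=t_1.
\end{equation}
So every change of coordinates is locally of the form $(g,t)\mapsto(gh(t),\varphi(t))$.

Let $\mathcal N^*\subseteq T^*M$ be the line bundle of covectors vanishing on the orbits. A measurable section $\beta$ of $\mathcal N^*$ reads $\psi(g,t)\,dt$ in coordinates, and $\psi(g,t)=\psi_1(gh(t),\varphi(t))\varphi'(t)$ under a change of coordinates. Since $\haar_G$ is right invariant, the measure
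\[
|\beta|=|\psi(g,t)|\,d\haar_G(g)\,dt
\]
is well defined on $M$. Let $B$ be the space of measurable sections with $\|\beta\|:=|\beta|(M)<\infty$, modulo equality Lebesgue almost everywhere. Dividing by a nowhere vanishing bounded measurable section $\beta_0$ identifies $B$ isometrically with $L^1(M,|\beta_0|)$.

Since $\haar_G$ is also left invariant, $G$ acts on $B$ by linear isometries. This representation $\pi$ is strongly continuous, because it is so on the dense subspace of continuous sections.

\subsection{An invariant line field and an invariant transverse connection}

The next lemma describes these two objects by their coordinates.

\begin{lemma}\label{invariant sections}
One can assign to every transversal $\sigma:J\to M$ locally integrable functions $\xi_\sigma:J\to\g$ and $\kappa_\sigma:J\to\R$ so that, whenever (\ref{change}) holds,
\begin{equation}\label{rules}
\xi_\sigma=h'h^{-1}+\varphi'\Ad(h)(\xi_{\sigma_1}\circ\varphi),\qquad
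\kappa_\sigma=\frac{\varphi''}{\varphi'}+\varphi'\,(\kappa_{\sigma_1}\circ\varphi)
\end{equation}
almost everywhere near $t_0$.
\end{lemma}

\begin{proof}
We define two affine bundles over $M$. The fiber of the first at $x$ is the set of linear maps $\omega:T_xM\to\g$ that are left inverse to the infinitesimal action $\g\to T_xM$. Such an $\omega$ is determined by its kernel, a line transverse to the orbit. In coordinates,
\[
\omega=dg\,g^{-1}+\Ad(g)\xi\,dt
\]
for a unique $\xi\in\g$. Substituting $(gh(t),\varphi(t))$ shows that $\xi$ transforms by the first rule in (\ref{rules}). Two points of a fiber differ by an element of $\mathcal N^*_x\otimes\g$. An element $g_0\in G$ acts by $\omega\mapsto\Ad(g_0)\circ\omega\circ(D_xg_0)^{-1}$, which in coordinates is $(g,t,\xi)\mapsto(g_0g,t,\xi)$.

For the second bundle, consider germs at $x$ of $C^2$ submersions $F$ to $\R$ that are locally constant along the orbits. In coordinates $F=F(t)$, and we identify two germs if they have the same value of $\kappa=F''/F'$ at $x$. By the chain rule, $\kappa$ transforms by the second rule in (\ref{rules}). So the identification does not depend on the coordinates, and two classes have a well defined difference $(\kappa-\tilde\kappa)\,dt\in\mathcal N^*_x$. An element $g_0$ acts by $F\mapsto F\circ g_0^{-1}$, which in coordinates is $(g,t,\kappa)\mapsto(g_0g,t,\kappa)$.

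As $h$ and $\varphi$ are $C^2$, both bundles are continuous, and $G$ acts continuously on them. A partition of unity gives continuous sections $o_1$ and $o_2$. Each difference $g\cdot o_i-o_i$ is a continuous section of a vector bundle over the compact manifold $M$, and depends continuously on $g$ in the uniform norm. Hence $G$ acts continuously on the affine spaces of sections
\[
o_1+B\otimes\g\qquad\text{and}\qquad o_2+B,
\]
with linear parts $\pi\otimes\Ad$ and $\pi$. The first action has a fixed point by Proposition \ref{twisted}, and the second by Theorem \ref{bgm}.

For any transversal $\sigma$, the coordinates $\xi$ and $\kappa$ of these fixed sections are locally integrable functions on $G\times J$, invariant almost everywhere under each left translation. By Fubini's theorem they agree almost everywhere with locally integrable functions $\xi_\sigma,\kappa_\sigma$ of $t$ alone, and these satisfy (\ref{rules}).
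\end{proof}

\subsection{Straight curves}

Given a transversal $\sigma$, consider the differential equations
\begin{equation}\label{ode}
m'm^{-1}=\xi_\sigma,\qquad f''=\kappa_\sigma f',
\end{equation}
required to hold almost everywhere. Here $m$ is a locally absolutely continuous curve in $G$, and $f$ is a real $C^1$ function whose derivative is locally absolutely continuous and nowhere zero. As $\xi_\sigma$ is locally integrable, the first equation has a unique local solution for each initial value, by Carath\'eodory's theorem. The second is solved by $f=\int\exp\left(\int\kappa_\sigma\right)$, and its solutions are exactly the functions $\ell\circ f$ with $\ell\in\Aff(\R)$.

\begin{definition}
A curve $\tau$ in $M$, defined on an open interval, is \emph{straight} if it is locally given by
\[
\tau(f(t))=m(t)^{-1}\sigma(t)
\]
for some transversal $\sigma$ and some solutions $m,f$ of (\ref{ode}).
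\end{definition}

\begin{lemma}\label{straight}
There is a straight curve through every point of $M$. If $\tau$ and $\tau_1$ are straight, then:
\begin{enumerate}
\item $g\tau\circ\ell$ is straight for all $g\in G$ and $\ell\in\Aff(\R)$;
\item $(g,y)\mapsto g\tau(y)$ is a local homeomorphism; in particular $\tau$ is locally injective;
\item if $\tau(y_0)=\tau_1(y_1)$, there is $\ell\in\Aff(\R)$ with $\ell(y_0)=y_1$ and $\tau=\tau_1\circ\ell$ near $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For existence, take a transversal $\sigma$ with $\sigma(0)$ the given point, and solve (\ref{ode}) with $m(0)=e$. For (1), replace $m$ by $mg^{-1}$ and $f$ by $\ell^{-1}\circ f$. For (2), note that $g\tau(f(t))=p_\sigma(gm(t)^{-1},t)$.

For (3), let $(\sigma,m,f)$ and $(\sigma_1,m_1,f_1)$ describe the two curves near $y_0=f(t_0)$ and $y_1=f_1(t_1)$. Take $h,\varphi$ as in (\ref{change}), with $h(t_0)=m(t_0)m_1(t_1)^{-1}$. By (\ref{rules}), the functions $h\cdot(m_1\circ\varphi)$ and $f_1\circ\varphi$ solve (\ref{ode}) for $\sigma$. The first agrees with $m$ at $t_0$, hence near $t_0$. The second equals $\ell\circ f$ for some $\ell\in\Aff(\R)$, and $\ell(y_0)=y_1$. Therefore, near $t_0$,
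\[
\tau(f(t))=m(t)^{-1}h(t)\sigma_1(\varphi(t))=m_1(\varphi(t))^{-1}\sigma_1(\varphi(t))=\tau_1(\ell(f(t))).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{covering}]
First, two straight curves $\tau,\tau_1$ that agree near one point agree on their common domain. Indeed, let $W$ be the open set of points near which they agree, and let $y$ be a point of the common domain in the closure of $W$. Then $\tau(y)=\tau_1(y)$, so $\tau=\tau_1\circ\ell$ near $y$, with $\ell(y)=y$. As $\tau_1$ is injective near $y$, the affine map $\ell$ fixes all points of $W$ close to $y$. So $\ell=\id$ and $y\in W$. The claim follows by connectedness.

Hence every straight curve has a unique maximal straight extension. For maximal curves, the identity $\tau=\tau_1\circ\ell$ of Lemma \ref{straight}(3) holds globally, and $\ell$ maps the domain of $\tau$ onto that of $\tau_1$.

It follows that the open sets $G\cdot\tau(I)$, for $\tau:I\to M$ a maximal straight curve, are pairwise equal or disjoint. They cover $M$, which is connected, so each of them is $M$. Fix one such $\tau$. Then $p$ is a surjective local homeomorphism. Set
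\[
\Lambda=\{(h,\ell)\in G\times\Aff(\R):\ \ell(I)=I,\ \tau\circ\ell=h\tau\}.
\]
This is a group, and its action on $G\times I$ preserves $p$. The action is transitive on each fiber of $p$: if $g\tau(y)=g_1\tau(y_1)$ and $h=g_1^{-1}g$, then $h\tau=\tau\circ\ell$ for some $\ell$ with $\ell(y)=y_1$, and $(h,\ell)\in\Lambda$ sends $(g,y)$ to $(g_1,y_1)$. The action is free: if $(h,\ell)$ fixes $(g,y)$, then $h=e$ and $\ell(y)=y$, so $\ell=\id$ by local injectivity of $\tau$.

Thus, if $p$ is injective on an open set $O$, then $p^{-1}(p(O))$ is the disjoint union of the $\Lambda$-translates of $O$. So $p$ is a regular covering with deck group $\Lambda$.
\end{proof}

\section{Construction of the finite cover $G/\Gamma\times S^1\to M$}\label{section finite}

\subsection{Discrete subgroups with cocompact normalizer}

For a subgroup $\Gamma\leq G$, let $\z(\Gamma)\subseteq\g$ be the space of vectors fixed by $\Ad(\Gamma)$. The following variant of the Borel density theorem is proved by the minimal vector argument of Kempf and Ness, see \cite{RS} for real groups.

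\begin{lemma}\label{centralizer}
If a discrete subgroup $\Gamma\leq G$ is normalized by a closed cocompact subgroup $H\leq G$, then $\z(\Gamma)$ is $0$ or $\g$.
\end{lemma}

\begin{proof}
Choose $\gamma_1,\ldots,\gamma_n\in\Gamma$ whose common fixed space is $\z=\z(\Gamma)$. Let $G$ act on $V=\End(\g)^n$ by conjugation, and put $v=(\Ad\gamma_i)_i$. Then $\z=\{Y\in\g:Yv=0\}$. The orbit $H\cdot v$ lies in the closed discrete set $\Ad(\Gamma)^n$, so it is closed. As $H$ is cocompact, $G\cdot v$ is closed too.

The Killing form and $\theta$ give $V$ an inner product for which the adjoint of each $Y\in\g$ is $-\theta Y$. After conjugating $\Gamma$ and $H$, we may assume $v$ has least norm in its orbit, so $\langle Zv,v\rangle=0$ for all $Z\in\g$. For $Y\in\z$ we get
\[
\|(\theta Y)v\|^2=-\langle Y(\theta Y)v,v\rangle=-\langle[Y,\theta Y]v,v\rangle=0.
\]
Thus $\theta\z=\z$. Also $\z$ is invariant under $\Ad(H)$, hence under its Zariski closure. By Lemma \ref{boreltits}, $\z$ is normalized by $\Ad(k)\mathfrak u$ for some $k\in K$, and therefore by $\theta\Ad(k)\mathfrak u=\Ad(k)\theta\mathfrak u$. By (R1), $\z$ is an ideal.
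\end{proof}

\begin{remark}
Finiteness of the center of $G$, which is also assumed in \cite{Aro25} and \cite{Aro26}, is needed in this paper only to see that $G\cdot v$ is closed, and it can be dropped. The conjugacy class of $(\gamma_i)_i$ in $G^n$ is closed in any case. As $G\cdot v$ is semialgebraic, any point of its closure is the endpoint of a path in it. This path lifts to the conjugacy class, and the lift converges because $G^n\to\Ad(G)^n$ is a covering.
\end{remark}

\subsection{The deck group is virtually a product}

Let $\tau:I\to M$ and $\Lambda$ be as in Proposition \ref{covering}, and set
\[
\Gamma=\{\gamma\in G:(\gamma,\id)\in\Lambda\},\qquad T=\{\ell\in\Aff(\R):(e,\ell)\in\Lambda\}.
\]
The group $\Gamma$ fixes every point of $\tau(I)$. It is therefore discrete, as the action is locally free.

\begin{lemma}\label{lattice}
$\Gamma$ is a uniform lattice with $\z(\Gamma)=0$, and $\Gamma\times T$ has finite index in $\Lambda$.
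\end{lemma}

\begin{proof}
Let $H$ be the closure of the projection of $\Lambda$ to $G$. As $M$ is compact, the $\Lambda$-translates of some compact set cover $G\times I$, so $H$ is cocompact. Since $\Gamma\times\{\id\}$ is the kernel of $\Lambda\to\Aff(\R)$, the group $H$ normalizes $\Gamma$, and $H/\Gamma$ has a dense metabelian subgroup. So $H/\Gamma$ is metabelian.

If $\z(\Gamma)=\g$, then $\Ad(\Gamma)$ is trivial, so $\Ad(H)$ and its Zariski closure are metabelian. This contradicts Lemma \ref{boreltits} and (R2). Hence $\z(\Gamma)=0$, by Lemma \ref{centralizer}.

The identity component of $H$ normalizes the discrete group $\Gamma$, so it centralizes it, and $\operatorname{Lie}(H)\subseteq\z(\Gamma)=0$. Thus $H$ is a uniform lattice, and it equals the projection of $\Lambda$. By property (T), its solvable quotient $H/\Gamma\cong\Lambda/(\Gamma\times T)$ is finite.
\end{proof}

\subsection{Smoothness of the covering}

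\begin{lemma}\label{smooth}
$I$ has a $C^r$ structure for which $p$ is a local $C^r$ diffeomorphism and $T$ acts by $C^r$ diffeomorphisms.
\end{lemma}

\begin{proof}
Let $y\in I$, and let $\sigma$ be a $C^r$ transversal through $\tau(y)$. By Lemma \ref{straight}(3), there is a topological coordinate $t$ near $y$ in which $\tau$ reads $t\mapsto m(t)^{-1}\sigma(t)$, with $m$ continuous. For $\gamma\in\Gamma$, the element $m(t)\gamma m(t)^{-1}$ fixes $\sigma(t)$. So the curve $t\mapsto(m(t)\gamma m(t)^{-1},t)$ is a continuous lift of $\sigma$ through the local $C^r$ diffeomorphism $p_\sigma$, and is therefore $C^r$.

As $\z(\Gamma)=0$, there are $\gamma_1,\ldots,\gamma_n\in\Gamma$ such that $g\mapsto(g\gamma_ig^{-1})_i$ is an immersion $G\to G^n$. Its composition with the continuous curve $m$ is $C^r$, so $m$ is $C^r$. Hence $p$ is a local $C^r$ diffeomorphism in the coordinates $(g,t)$. This forces any two such coordinates $t$ to be $C^r$ compatible, and the deck transformations to be $C^r$.
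\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{classification}]
By Proposition \ref{covering} and Lemma \ref{lattice}, $p$ descends to a finite equivariant covering
\[
G/\Gamma\times I/T\to M,
\]
where $\Gamma$ is a uniform lattice and $G$ acts trivially on $I/T$. In particular $I/T$ is compact and Hausdorff. The map $I\to I/T$ is a local homeomorphism, since $\tau$ is $T$-invariant and locally injective. By Lemma \ref{smooth}, $I/T$ is a closed connected $C^r$ manifold of dimension one, that is, a circle, and the covering is a local $C^r$ diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{classification} gives the covering in (1). Pushing forward the product of the Haar probability measures of $G/\Gamma$ and $S^1$ gives a $G$-invariant probability measure on $M$. So (1) holds. If (2) held as well, $G/Q$ would carry a $G$-invariant probability measure. This is impossible, since $G$ is unimodular and a proper parabolic subgroup is not.
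\end{proof}

\end{document}
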